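\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\m}{\succcurlyeq}
\newcommand{\wm}{\succcurlyeq_{\mathrm w}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fp}{\mathbb F_{\geq0}}
\newcommand{\kp}{\mathbb K_{\geq0}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\dy}{\,\mathrm dy}

\begin{document}

\title[Majorization via a recurrence and an inversion]{Majorization for Jack and Macdonald polynomials via a recurrence and an inversion}
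\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Khare and Sahi conjectured that normalized Jack and Macdonald differences detect majorization of partitions, and that Jack differences also detect weak majorization. They proved this in two variables, where they placed the differences in the Muirhead semiring. We give short proofs of their theorems. In two variables, one rewriting of the three-term recurrence treats Jack and Macdonald polynomials together, and no coefficient has to be computed. For Jack polynomials, inverting the variables then completes an induction on the number of variables. This reproves the Jack inequalities of McSwiggen and Sahi without log-convexity, and gives them in the stronger conjectured form in which the parameter is an indeterminate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We begin with the inequalities in question and the existing proofs. The notation is collected in Section~\ref{S:prelim}.

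\subsection{Symmetric function inequalities}

Let $\bm1=(1,\dots,1)$, and let $M_\lambda=m_\lambda/m_\lambda(\bm1)$ be the normalized monomial symmetric polynomial in $n$ variables. Muirhead's inequality \cite[Theorem~45]{HLP} states that $M_\lambda\geq M_\mu$ on $[0,\infty)^n$ whenever $\lambda$ majorizes $\mu$. Cuttler, Greene and Skandera \cite{CGS} found analogues for elementary symmetric polynomials and power sums. They conjectured one for Schur polynomials, which Sra \cite{Sra} proved. Khare and Tao \cite{KT} showed that on $[1,\infty)^n$ the Schur inequality characterizes weak majorization.

Versions for Jack polynomials were conjectured by McSwiggen and Novak \cite{MN}, who proved the majorization inequality in two variables, and by Chen and Sahi \cite{CS}. Writing $\Omega_\lambda=P_\lambda/P_\lambda(\bm1)$, Chen, Khare and Sahi \cite{CKS} asked for more: that $\Omega_\lambda-\Omega_\mu$ be positive with the parameter left indeterminate, that it lie in the Muirhead semiring, and that the same hold for Macdonald polynomials. Their main theorems establish this for $n=2$ and for $\mu=(1^{|\lambda|})$. They also obtain the numerical Jack inequalities for two-part partitions in any number of variables. Their two-variable proofs are three separate computations with coefficients, one of which uses a Wilf--Zeilberger certificate. For weak majorization they invoke the monotonicity of generalized binomial coefficients from \cite{CS}.

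McSwiggen and Sahi \cite{MSa} have since proved the numerical Jack inequalities for all $n$. They extend Macdonald polynomials, evaluated on a $q$-lattice, to log-convex functions of a real vector $\lambda$. They derive a shifted symmetry of this extension from Okounkov's binomial formula, and then let $q\to1$. A second paper \cite{MSb} treats all root systems. These methods also give log-convexity, which ours does not, but the inequalities they yield are not statements about the Muirhead semiring.

\subsection{Our work}

We prove the following.
\begin{itemize}
\item Theorem~\ref{T:semiring} places Jack and Macdonald differences in the Muirhead semiring. It contains \cite[Theorems~4.4 and~5.5]{CKS}.
\item Theorem~\ref{T:vary} compares two Jack parameters. It contains \cite[Theorem~4.9]{CKS}.
\item Theorem~\ref{T:jack} establishes \cite[Conjectures~1 and~2]{CKS} for every $n$. It contains \cite[Theorem~3.2]{CKS} and the Jack inequalities of \cite{MSa}. To our knowledge, its indeterminate form is new for general partitions when $n\geq3$.
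\end{itemize}
The semiring and Macdonald conjectures for general partitions and $n\geq3$ are not addressed here.

There are two ideas. In two variables, the three-term recurrence can be written as the subtraction-free system \eqref{E:system}, which shows that each difference is a polynomial with nonnegative coefficients in $x_1+x_2$, $x_1x_2$ and $(x_1-x_2)^2$. In more variables, if $\lambda$ covers $\mu$ then they have the same last entry, or the same first entry, or $\mu$ is constant. The Okounkov--Olshanski integral removes a common last entry. The substitution $x_i\mapsto1/x_i$ turns a common first entry into a common last entry. The remaining case is the AM--GM inequality.

Several ingredients are borrowed. The system \eqref{E:system} is a form of the Christoffel--Darboux identity at the point $1$, as used for birth-and-death polynomials \cite{KM}. The reduction to covering pairs, the use of the integral to append a zero, and the argument for $\mu=(1^{|\lambda|})$ are from \cite{CKS}; a $q$-analogue of the integral also underlies \cite{MSa}. The converse direction is the degree argument of \cite{CGS}. We reprove what we take from these papers. Our proofs rely only on standard facts from Macdonald's book, the integral formula of \cite{OO}, and classical theorems of Muirhead and P\'olya.

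\section{Preliminaries}\label{S:prelim}

\subsection{Partitions}

Let $\cP_n$ be the set of integer tuples $\lambda=(\lambda_1\geq\dots\geq\lambda_n\geq0)$, and let $|\lambda|=\sum_i\lambda_i$. We write $\lambda\supseteq\mu$ if $\lambda_i\geq\mu_i$ for all $i$. We say that $\lambda$ \textbf{weakly majorizes} $\mu$, written $\lambda\wm\mu$, if $\lambda_1+\dots+\lambda_k\geq\mu_1+\dots+\mu_k$ for all $k$. If also $|\lambda|=|\mu|$, then $\lambda$ \textbf{majorizes} $\mu$, written $\lambda\m\mu$. It \textbf{covers} $\mu$ if moreover $\lambda\neq\mu$ and no partition lies strictly between them.

The next lemma is well known; see \cite{Bry} for (a) and \cite[Lemma~6.6]{CS} for (c).

\begin{lemma}\label{L:part}
Let $\lambda,\mu\in\cP_n$.
\begin{enumerate}
\item[(a)] If $n\geq3$ and $\lambda$ covers $\mu$, then $\lambda_n=\mu_n$, or $\lambda_1=\mu_1$, or $\mu_1=\dots=\mu_n$.
\item[(b)] If $\mu_1-\mu_n\leq1$ and $|\lambda|=|\mu|$, then $\lambda\m\mu$.
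\item[(c)] If $\lambda\wm\mu$, then $\lambda\supseteq\nu\m\mu$ for some $\nu\in\cP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \cite[I.(1.16)]{Mac}, $\lambda=\mu+\varepsilon_i-\varepsilon_j$ for some $i<j$, where the $\varepsilon_i$ are the unit vectors. If all three alternatives fail, then $(i,j)=(1,n)$ and $\mu_k>\mu_{k+1}$ for some $k$. A partition strictly between $\lambda$ and $\mu$ is then $\mu+\varepsilon_1-\varepsilon_k$ if $k\geq2$, and $\mu+\varepsilon_2-\varepsilon_n$ if $k=1$.

(b) Move a box from a largest entry of $\lambda$ to a smallest one for as long as these differ by at least $2$. The process descends in the majorization order and ends at $\mu$.

(c) Let $\nu$ consist of the first $|\mu|$ boxes of $\lambda$, read row by row.
\end{proof}

\subsection{The cones of positivity}

Let $P_\lambda$ be a monic Jack or Macdonald polynomial in $n$ variables \cite[Chapter~VI]{Mac}. The Jack parameter is $\tau=1/\alpha$. The values $\tau=0$ and $\tau=\infty$ are limits, and give $m_\lambda$ and $e_{\lambda'}$. We work in three \textbf{settings} at once, each with its own cone $\cC$.
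\begin{itemize}
\item Jack polynomials with $\tau$ indeterminate: $\cC=\fp\coloneqq\{f/g: f,g\in\Z_{\geq0}[\tau],\ g\neq0\}$.
\item Macdonald polynomials with $q,t$ indeterminate: $\cC=\kp$, the set of elements of $\Q(q,t)$ that are defined and nonnegative on $(0,1)^2$.
\item Either family with \textbf{numerical} parameters $\tau\in[0,\infty]$ or $q,t\in(0,1)$: $\cC=\R_{\geq0}$.
\end{itemize}
The cone $\cC^\R$ is defined in the same way with real coefficients allowed.

The \textbf{Muirhead cone} $\cM_C(\cC)$ is the $\cC$-span of the differences $M_\nu-M_\xi$ with $\nu\m\xi$. The \textbf{Muirhead semiring} $\cM_S(\cC)$ is the $\cC$-span of all products of such differences and of polynomials $M_\nu$.

\subsection{Jack and Macdonald polynomials}

We use three standard facts. First, by the tableau formula \cite[VI.(7.13$'$) and VI.10]{Mac}, $P_\lambda$ equals $m_\lambda$ plus a $\cC$-combination of the $m_\nu$ with $\nu\prec\lambda$. So $P_\lambda(\bm1)$ and its inverse lie in $\cC$, and
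\begin{equation}\label{E:mono}
\Omega_\lambda\coloneqq\frac{P_\lambda}{P_\lambda(\bm1)}=\sum_{\nu\preccurlyeq\lambda}u_{\lambda\nu}M_\nu,
\qquad u_{\lambda\nu}\in\cC,\quad u_{\lambda\lambda}\neq0,\quad\sum_\nu u_{\lambda\nu}=1.
\end{equation}
Second, by \cite[VI.(4.17)]{Mac},
\begin{equation}\label{E:col}
\Omega_{\lambda+\bm1}=x_1\cdots x_n\,\Omega_\lambda.
\end{equation}
Third, for $n=2$ and $d\geq1$, the Pieri rule \cite[VI.(6.24)]{Mac} reads
\begin{equation}\label{E:pieri}
(x_1+x_2)P_{(d,0)}=P_{(d+1,0)}+\psi_dP_{(d,1)},\qquad\psi_d\in\cC.
\end{equation}
Explicitly, $\psi_d$ is $\frac{d(d-1+2\tau)}{(d+\tau)(d-1+\tau)}$ or $\frac{(1-q^d)(1-t^2q^{d-1})}{(1-tq^d)(1-tq^{d-1})}$, but only its membership in $\cC$ matters.

\section{Jack and Macdonald differences in the Muirhead semiring}

\begin{theorem}\label{T:semiring}
Let $\lambda,\mu\in\cP_n$. Suppose that $n=2$, or that $\mu_1-\mu_n\leq1$ (for example, $\mu=(1^k)$). In each setting, the following are equivalent:
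\begin{enumerate}
\item $\Omega_\lambda-\Omega_\mu\in\cM_S(\cC)$.
\item $\Omega_\lambda(x)-\Omega_\mu(x)\in\cC^\R$ for all $x\in[0,\infty)^n$.
\item For some numerical choice of parameters, $\Omega_\lambda\geq\Omega_\mu$ on $(0,1)^n\cup(1,\infty)^n$.
\item $\lambda$ majorizes $\mu$.
\end{enumerate}
\end{theorem}

Since (4) involves no parameters, the indeterminate, ``for every parameter'' and ``for some parameter'' forms of (1) and (2) are all equivalent.

\subsection{The reduction to $(4)\Rightarrow(1)$}

For all $n,\lambda,\mu$, Muirhead's inequality gives $(1)\Rightarrow(2)$, specialization gives $(2)\Rightarrow(3)$, and the next lemma gives $(3)\Rightarrow(4)$.

\begin{lemma}\label{L:converse}
Fix numerical parameters. If $\Omega_\lambda\geq\Omega_\mu$ on $(1,\infty)^n$, then $\lambda\wm\mu$. If the inequality also holds at $\frac12\bm1$, then $\lambda\m\mu$.
\end{lemma}

\begin{proof}
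Give $k$ of the variables the value $2T$ and the others the value $2$. By \eqref{E:mono}, $\Omega_\lambda$ becomes a polynomial in $T$ of degree $\lambda_1+\dots+\lambda_k$ with nonnegative coefficients, and similarly for $\Omega_\mu$. Letting $T\to\infty$ gives $\lambda\wm\mu$. At $\frac12\bm1$ the inequality reads $2^{-|\lambda|}\geq2^{-|\mu|}$, so $|\lambda|\leq|\mu|$.
\end{proof}

\subsection{Two variables and the proof}

Put
\[
s=\frac{x_1+x_2}2,\qquad p=x_1x_2,\qquad w=s^2-p=\frac{(x_1-x_2)^2}4,
\]
and let $S$ be the set of polynomials in $s,p,w$ with coefficients in $\cC$.

\begin{proposition}\label{P:two}
If $n=2$ and $\lambda\m\mu$, then $\Omega_\lambda-\Omega_\mu\in wS$.
\end{proposition}

\begin{proof}
Let $f_d=\Omega_{(d,0)}$, and for $d\geq1$ let $D_d=f_{d+1}-pf_{d-1}$. By \eqref{E:col}, $\Omega_{(a+1,b)}-\Omega_{(a,b+1)}=p^bD_{a-b}$ for $a>b$. By telescoping, it suffices to show that $D_d\in wS$.

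Dividing \eqref{E:pieri} by $2P_{(d,0)}(\bm1)$ gives
\[
sf_d=\alpha_df_{d+1}+\beta_d\,pf_{d-1},\qquad\alpha_d^{-1},\ \beta_d\in\cC,
\]
and evaluating at $\bm1$ shows that $\alpha_d+\beta_d=1$. We can therefore write this recurrence both as $f_{d+1}=sf_d+\beta_dD_d$ and as $\alpha_dD_d=sf_d-pf_{d-1}$. Substitute the first form into the second, taken at $d+1$. The result is
\begin{equation}\label{E:system}
f_{d+1}=s\,f_d+\beta_d\,D_d,\qquad\alpha_{d+1}D_{d+1}=w\,f_d+\beta_d\,s\,D_d.
\end{equation}
Since $f_1=s$ and $\alpha_1D_1=w$, induction gives $f_d\in S$ and $D_d\in wS$ for all $d\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:semiring}]
Let $\lambda\m\mu$. If $n=2$, apply Proposition~\ref{P:two} and note that $s=M_{(1,0)}$, $p=M_{(1,1)}$ and $w=\frac12(M_{(2,0)}-M_{(1,1)})$.

If $\mu_1-\mu_n\leq1$, then $\mu$ is the least partition of its size, by Lemma~\ref{L:part}(b). So \eqref{E:mono} gives $\Omega_\mu=M_\mu$ and
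\begin{equation}\label{E:least}
\Omega_\lambda-\Omega_\mu=\sum_\nu u_{\lambda\nu}(M_\nu-M_\mu)\in\cM_C(\cC).\qedhere
\end{equation}
\end{proof}

\subsection{Changing the Jack parameter}

For $\sigma\in[0,\infty]$, the \textbf{Jack semiring} $\mathcal J_S^\sigma$ is defined like $\cM_S(\R_{\geq0})$, with $\Omega_\nu(x;\sigma)$ in place of $M_\nu$. The next result is proved in \cite{CKS} for $\sigma<\tau$; that restriction is not needed.

\begin{theorem}\label{T:vary}
Let $\sigma,\tau\in[0,\infty]$. Suppose that $n=2$ and $\lambda\m\mu$, or that $\lambda=(2,1^{n-2},0)$ and $\mu=(1^n)$. Then $\Omega_\lambda(x;\tau)-\Omega_\mu(x;\tau)\in\mathcal J_S^\sigma$.
\end{theorem}

\begin{proof}
For $n=2$, Proposition~\ref{P:two} applies, because $\mathcal J_S^\sigma$ contains $s=\Omega_{(1,0)}(x;\sigma)$, $p=\Omega_{(1,1)}(x;\sigma)$ and $w=\alpha_1(\sigma)D_1(x;\sigma)$. In the other case, \eqref{E:least} shows that for every parameter the difference is a positive multiple of $M_\lambda-M_\mu$.
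\end{proof}

\section{The Jack polynomial conjectures in any number of variables}

In this section $\Omega_\lambda$ is a normalized Jack polynomial.

\begin{theorem}\label{T:jack}
Let $\lambda,\mu\in\cP_n$ and $\Delta=\Omega_\lambda-\Omega_\mu$. The following are equivalent:
\begin{enumerate}
\item $\Delta(x;\tau)\in\fp^\R$ for all $x\in[0,\infty)^n$.
\item For every $\tau_0\in[0,\infty]$, $\Delta(x;\tau_0)\geq0$ on $[0,\infty)^n$.
\item For some $\tau_0\in[0,\infty]$, $\Delta(x;\tau_0)\geq0$ on $(0,1)^n\cup(1,\infty)^n$.
\item $\lambda$ majorizes $\mu$.
\end{enumerate}
They remain equivalent if $x$ ranges over $[1,\infty)^n$ in (1)--(3), and (4) is replaced by $\lambda\wm\mu$.
\end{theorem}

In both versions, $(1)\Rightarrow(2)$ follows by specializing $\tau$ (and taking limits at $0$ and $\infty$), $(2)\Rightarrow(3)$ is trivial, and $(3)\Rightarrow(4)$ is Lemma~\ref{L:converse}. It remains to prove $(4)\Rightarrow(1)$.

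\subsection{Reductions}

\subsubsection{Keeping track of the parameter}

Call a function $f(x;\tau)$ \textbf{strongly positive} on a set $X$ if, whenever $0<\sigma<\tau<\infty$, there is a constant $c>0$ such that
\[
f(x;\sigma)\geq c\,f(x;\tau)\geq0\qquad\text{for all }x\in X.
\]
This notion serves only to reach (1). For the numerical inequality (2), one may read it as ``nonnegative'' and skip Lemma~\ref{L:polya}.

Strong positivity is preserved by sums, and by multiplication by an element of $\fp$ or by a nonnegative function of $x$ alone. In particular, every element of $\cM_S(\fp)$, including $\Omega_\lambda$, is strongly positive on $[0,\infty)^n$. By continuity, a symmetric polynomial is strongly positive on $[a,\infty)^n$ as soon as it is so on $\{x_1>\dots>x_n>a\}$.

\begin{lemma}\label{L:polya}
If $f$ is strongly positive on $X$ and rational in $\tau$, then $f(x;\tau)\in\fp^\R$ for each $x\in X$.
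\end{lemma}

\begin{proof}
If $f(x;\sigma)=0$ for some $\sigma>0$, then $f(x;\tau)=0$ for all $\tau>\sigma$, and hence identically. Otherwise $f(x;\tau)=\tau^kg(\tau)/h(\tau)$, where $k\in\Z$ and the polynomials $g,h$ are positive on $[0,\infty)$. By P\'olya's theorem \cite[Theorem~56]{HLP}, multiplying such a polynomial by a high power of $1+\tau$ makes its coefficients nonnegative. Apply this to $g$ and $h$.
\end{proof}

\subsubsection{Removing the last entry}

Let $n\geq2$, $0<\tau<\infty$ and $x_1>\dots>x_n>0$. Let $Y(x)$ be the box of all $y\in\R^{n-1}$ with $x_j\geq y_j\geq x_{j+1}$, and put
\[
V(x)=\prod_{i<j}(x_i-x_j),\qquad
W=\frac{\prod_{i,j}|x_i-y_j|}{V(x)^2},\qquad
R=\frac{x_1\cdots x_n}{y_1\cdots y_{n-1}}.
\]
On $Y(x)$ we have $R\geq x_n$. We also have $W\leq1$, since $|x_i-y_j|$ is at most $x_i-x_{j+1}$ for $i\leq j$, and at most $x_j-x_i$ for $i>j$.

The formula of Okounkov and Olshanski \cite[p.~77]{OO} states that, for $\kappa\in\cP_{n-1}$,
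\[
P_{(\kappa,0)}(x)=C_\kappa(\tau)\int_{Y(x)}P_\kappa(y)\,\frac{V(y)}{V(x)}\,W^{\tau-1}\dy,
\]
where $C_\kappa(\tau)>0$ does not depend on $x$. Taking $\kappa=0$ shows that $K_\tau\coloneqq C_0(\tau)W^{\tau-1}V(y)/V(x)$ is a probability density on $Y(x)$. Letting $x\to\bm1$ then gives $P_{(\kappa,0)}(\bm1)=P_\kappa(\bm1)C_\kappa/C_0$. Together with \eqref{E:col}, this yields
\begin{equation}\label{E:int}
\Omega_\lambda(x)=\int_{Y(x)}R^{\lambda_n}\,\Omega_{\bar\lambda}(y)\,K_\tau\dy,\qquad\bar\lambda\coloneqq(\lambda_1,\dots,\lambda_{n-1}),\quad\lambda\in\cP_n.
\end{equation}
Since $W\leq1$, we have $K_\sigma\geq\frac{C_0(\sigma)}{C_0(\tau)}K_\tau$ for $\sigma<\tau$. Hence \emph{integration against $K_\tau$ carries strongly positive functions of $(x,y)$ to strongly positive functions of $x$.}

\subsubsection{Inverting the variables}

Fix $N$. For $\nu\in\cP_n$ with $\nu_1\leq N$, put $\nu^*=(N-\nu_n,\dots,N-\nu_1)$. The involution $\nu\mapsto\nu^*$ preserves majorization, and we have the well-known identity
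\begin{equation}\label{E:inv}
\Omega_{\nu^*}(x)=(x_1\cdots x_n)^N\,\Omega_\nu(x_1^{-1},\dots,x_n^{-1}).
\end{equation}
Indeed, for $0<\tau<\infty$, $P_\nu$ is the unique polynomial $m_\nu+\sum_{\xi\prec\nu}c_\xi m_\xi$ that is orthogonal to every $m_\xi$ with $\xi\prec\nu$, for the weight $|V(x)|^{2\tau}$ on the unit torus \cite[VI.(10.36)]{Mac}. The map $f(x)\mapsto(x_1\cdots x_n)^Nf(x^{-1})$ preserves this inner product and sends $m_\xi$ to $m_{\xi^*}$. So it sends $P_\nu$ to $P_{\nu^*}$.

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{T:jack}]
By Lemma~\ref{L:polya}, it suffices to prove that $\Delta$ is strongly positive on the relevant set.

$\bullet$ \emph{Majorization.} We show by induction on $n$ that $\Delta$ is strongly positive on $[0,\infty)^n$ if $\lambda\m\mu$. The case $n=1$ is trivial, and $n=2$ follows from Theorem~\ref{T:semiring}. Let $n\geq3$. By telescoping we may assume that $\lambda$ covers $\mu$, so Lemma~\ref{L:part}(a) leaves three cases.

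If $\lambda_n=\mu_n$, then $\bar\lambda\m\bar\mu$, and \eqref{E:int} gives
\[
\Delta=\int_{Y(x)}R^{\lambda_n}\,(\Omega_{\bar\lambda}-\Omega_{\bar\mu})\,K_\tau\dy.
\]
This is strongly positive by the induction hypothesis.

If $\lambda_1=\mu_1$, take $N=\lambda_1$. Then $\lambda^*\m\mu^*$ and both end in $0$. The first case applies to this pair, and \eqref{E:inv} transfers the conclusion to $\lambda,\mu$.

If $\mu$ is constant, then \eqref{E:least} applies.

$\bullet$ \emph{Weak majorization.} By Lemma~\ref{L:part}(c) and the first part, it suffices to show that $\Omega_\lambda-\Omega_\nu$ is strongly positive on $[1,\infty)^n$ if $\lambda\supseteq\nu$. This is clear for $n=1$. For $n\geq2$ and $x_1>\dots>x_n>1$, \eqref{E:int} gives
\[
\Omega_\lambda-\Omega_\nu=\int_{Y(x)}\Big(R^{\lambda_n}\,(\Omega_{\bar\lambda}-\Omega_{\bar\nu})+(R^{\lambda_n}-R^{\nu_n})\,\Omega_{\bar\nu}\Big)K_\tau\dy.
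\]
Here $y\in[1,\infty)^{n-1}$ and $R\geq1$, so induction on $n$ completes the proof.
\end{proof}

\section{From the semiring to the cone}

The proofs of the theorems are now complete. The computations in \cite{CKS} also show, as a by-product, that for $n=2$ the semirings can be replaced by cones. We recover this refinement too. The sequence $(b_i)$ below is from \cite[Example~5.2]{CKS}, and the use of a single sign change is from \cite[Example~4.8]{CKS}.

\begin{proposition}
If $n=2$ and $\lambda\m\mu$, then the Macdonald difference $\Omega_\lambda-\Omega_\mu$ lies in $\cM_C(\kp)$.
\end{proposition}

\begin{proof}
By telescoping and \eqref{E:col}, we may take $\lambda=(d,0)$ and $\mu=(d-1,1)$ with $d\geq2$. Let $r=\lfloor d/2\rfloor$ and write $\Omega_\lambda-\Omega_\mu=\sum_{i=0}^ra_iM_{(d-i,i)}$. Then $a_0>0$ and $\sum_ia_i=0$. By Abel summation, it suffices to show that the partial sums of $(a_i)$ are nonnegative for all $q,t\in(0,1)$. This holds if no negative $a_i$ is followed by a positive one.

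Put $b_i=(1-tq^{i-1})/(1-q^i)$, $c_i=b_1\cdots b_i$ and $Z_d=\sum_{k+l=d}c_kc_l$. By \cite[VI.(2.8), (4.9)]{Mac}, $\Omega_{(d,0)}=Z_d^{-1}\sum_{k+l=d}c_kc_lx_1^kx_2^l$. So for $1\leq i\leq r$, $a_i$ has the sign of $b_ib_{d-i}-Z_d/Z_{d-2}$. With $\theta=t/q$, we have
\[
b_i=\theta+\frac{1-\theta}{1-q^i},\qquad b_ib_{d-i}=\theta+\frac{(1-\theta)(1-tq^{d-1})}{(1-q^i)(1-q^{d-i})}.
\]
If $\theta\leq1$, then $b_ib_{d-i}$ is nonincreasing for $1\leq i\leq r$, and we are done.

If $\theta>1$, then $b_i$ is increasing, and so is $b_ib_{d-i}$ for $i\leq r$. In each term $c_kc_l$ of $Z_{d-2}$, raise the larger index by $2$ (the first, in case of a tie). This is an injection into the terms of $Z_d$, and it multiplies each term by at least $b_{d-r}^2\geq b_rb_{d-r}$. Hence $a_i\leq0$ for all $i\geq1$.
\end{proof}

\begin{remark}
For Jack polynomials the cone statements are classical identities in disguise. We have $f_d(\tau)=p^{d/2}C_d^{(\tau)}(s/\sqrt p)/C_d^{(\tau)}(1)$, where $C_d^{(\tau)}$ is the Gegenbauer polynomial. Formulas \cite[18.9.8 and 18.18.16]{DLMF} give
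\[
D_d(\tau)=\frac{2(d+\tau)}{1+2\tau}\,w\,f_{d-1}(\tau+1),\qquad
C_k^{(\tau+1)}=\sum_{j\leq k/2}\frac{\sigma+1+k-2j}{\sigma+1}\,\frac{(\tau+1)_{k-j}\,(\tau-\sigma)_j}{(\sigma+2)_{k-j}\;j!}\,C_{k-2j}^{(\sigma+1)},
\]
where $(a)_j$ is the rising factorial. So for $0\leq\sigma<\tau$, $D_d(\tau)$ is a nonnegative combination of the differences $p^jD_{d-2j}(\sigma)$; the case $\tau=\infty$ follows because a finitely generated cone is closed. For $\sigma=0$ the coefficients lie in $\fp$ and the $f_k(1)$ are normalized Schur polynomials. This gives membership in $\cM_C(\fp)$, as well as the Schur positivity in \cite[Corollary~4.5]{CKS}.
\end{remark}

\end{document}
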